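\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\perm}{\mathrm{perm}^{\mathrm{fin}}}

\begin{document}

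\title[Finite permutation resolutions]{An elementary approach to finite permutation resolutions for discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a discrete group whose classifying space for proper actions has a finite-dimensional model, and let $k$ be a commutative Noetherian ring of finite global dimension. G\'omez and Pol used $\infty$-categorical descent to show that every $kG$-module $M$ of type $FP_\infty$ is a retract of a module with a finite resolution by finite $\natural$-permutation modules. We give a short proof inside the ordinary derived category, which does not assume the case of finite groups. It shows that $M\oplus\Omega M$ has a finite resolution by finitely generated permutation modules with finite isotropy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a group and $k$ a commutative ring. By a \emph{finite permutation module} we mean a finite direct sum of modules $k(G/H)$ in which the subgroups $H\subseteq G$ are finite. Its retracts are called \emph{finite $\natural$-permutation modules}. Over a finite group and a regular ring, Balmer and Gallauer \cite{BG23} showed that every finitely generated module, after adding a complement, has a finite resolution by such modules.

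For infinite groups the appropriate finiteness condition is \emph{type $FP_\infty$}, that is, the existence of a resolution by finitely generated projective modules. G\'omez and Pol \cite[Corollary 8.6]{GP26} extended the theorem of Balmer and Gallauer to these modules, for groups with a finite-dimensional model for the classifying space for proper actions $\underline{E}G$. The purpose of this paper is to give an elementary proof of their result. We obtain it in the following slightly sharper form, which appears below as Theorem~\ref{thm-main}.

\begin{thmx}\label{thmx-main}
Suppose that $G$ has a finite-dimensional model for $\underline{E}G$ and that $k$ is Noetherian of finite global dimension. Let $M$ be a $kG$-module of type $FP_\infty$, and let $\Omega M$ be the kernel of a surjection onto $M$ from a finitely generated free module. Then $M\oplus\Omega M$ has a finite resolution by finite permutation modules. In particular, $M$ is a retract of a module with a finite resolution by finite $\natural$-permutation modules.
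\end{thmx}

The proof in \cite{GP26} takes the finite case as an input. It writes two large categories attached to $G$ as limits of $\infty$-categories over the orbit category, shows that a limit of finite localizations between them is again a finite localization, identifies the compact objects by Gorenstein homological algebra, and applies the Neeman--Thomason theorem. We need none of these steps. Apart from basic facts on projective resolutions and derived categories, we use only Sylow's theorem, the nilpotence of the augmentation ideal of a finite $p$-group over $\mathbb{F}_p$, and the cohomology of a sphere.

\subsection{Methodology}
Let $\cP(G)$ be the triangulated subcategory of the derived category $\bD(kG)$ generated by the finite permutation modules. There are three steps.
\begin{enumerate}
\item \emph{A module that lies in $\cP(G)$ has a finite resolution by finite permutation modules.} What is needed here is a finite permutation resolution of the trivial module of a finite group that begins with many free terms. We read one off from the subdivided boundary of a simplex.
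\item \emph{For a finite group $H$, every finitely generated module is a retract of an object of $\cP(H)$.} The transfer reduces this to modules with trivial action.
\item \emph{Every $kG$-module $M$ of type $FP_\infty$ is a retract of an object of $\cP(G)$.} We map a projective resolution of $M$ to $C\otimes M$, where $C$ is the cellular chain complex of $\underline{E}G$. The image lies in a bounded subcomplex built from finitely generated modules over finite subgroups, and step (2) applies to these.
\end{enumerate}

\subsection{Relation to other work}
Resolutions that are free in a prescribed range, and the mapping cone argument that propagates them, are due to Balmer and Benson \cite{BB20}. Their derived version is in \cite[Section 2]{BG23}. The proofs of Lemma~\ref{lem-lift}, Proposition~\ref{prop-free} and Corollary~\ref{cor-resolve} follow that section; the point is that they do not require the group to be finite. The use of tensor products to lengthen the free range also comes from these papers. In \cite[Section 3]{BG23} the trivial module of a $p$-group is resolved by a Koszul complex, with a separate induction to remove signs when $p=2$. We use instead the Coxeter complex of a symmetric group, whose relation to the sign character goes back to Solomon \cite{Sol66}. This treats all finite groups at once.

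The statement in step (2) is known from work of Rouquier \cite{Rou}, Mathew \cite[Theorem A.4]{Tre15} and Balmer--Gallauer \cite[Theorem 1.4]{BG23}. We keep the reductions to Sylow subgroups and to $p$-torsion modules found in \cite{BG23} and \cite{Tre15}, but carry out the second with a single map of modules, without inverting $p$. Step (3) is in the tradition of Kropholler \cite{Kro93} and Benson \cite{Ben97}, who combine a finite-dimensional cellular chain complex with the finiteness of $FP_\infty$ modules. The complex $C\otimes M$ is also used in \cite[Section 3]{GP26}, to prove conservativity of restriction. We do not reprove the descent theorems of \cite{GP26}, which have other applications.

\subsection{Outline of the document}
Section~\ref{sec-recollection} fixes the hypotheses. Step (1) is carried out in Section~\ref{sec-complexes}, and steps (2) and (3) in Section~\ref{sec-generation}. In Section~\ref{sec-resolutions} we deduce Theorem~\ref{thmx-main} and describe $\cP(G)$ as a Verdier quotient.

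\subsection{Conventions}
\begin{enumerate}
\item Groups are discrete and $k$ is a commutative ring. The symbol $\otimes$ denotes the tensor product over $k$, with the diagonal action.
\item Complexes are graded homologically, with $X[1]_i=X_{i-1}$, and modules are placed in degree $0$. We write $\bK(kG)$ and $\bD(kG)$ for the homotopy category and the derived category of all $kG$-modules.
\item Subcategories are full and closed under isomorphism. We freely use that a triangulated subcategory of $\bD(kG)$ containing two terms of a short exact sequence of modules contains the third, and that it contains a bounded complex whenever it contains all of its terms.
\end{enumerate}

\section{Recollection on infinite groups}\label{sec-recollection}

In this section we state the hypotheses that the proof uses. They are somewhat weaker than those of Theorem~\ref{thmx-main}.

\begin{Hyp}\label{hyp}
We assume the following.
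\begin{enumerate}
\item[(a)] The ring $k$ is \emph{regular}: it is Noetherian, and every finitely generated $k$-module has a finite resolution by finitely generated projective modules.
\item[(b)] There is an exact sequence of $kG$-modules
\[
0\to C_d\to\cdots\to C_0\to k\to 0
\]
in which each $C_i$ is a possibly infinite direct sum of modules $k(G/H)$ with $H$ finite.
\end{enumerate}
\end{Hyp}

\begin{Exa}\label{ex-hyp}
A Noetherian ring of finite global dimension satisfies (a). A model for $\underline{E}G$ is a contractible $G$-CW-complex with finite isotropy groups. If it is finite-dimensional, then its augmented cellular chain complex is a sequence as in (b).
\end{Exa}

\begin{Rec}\label{rec-ind}
Let $H\subseteq G$ be a subgroup. The functor $\ind_H^G=kG\otimes_{kH}-$ is exact and sends $k(H/L)$ to $k(G/L)$. In particular it preserves finite permutation modules and finitely generated free modules. For a $kG$-module $M$, the rule $gH\otimes x\mapsto g\otimes g^{-1}x$ defines an isomorphism $k(G/H)\otimes M\cong\ind_H^G M$, where restriction is omitted from the notation.
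\end{Rec}

\section{Complexes of permutation modules}\label{sec-complexes}

The goal of this section is to show that a module built from finite permutation modules in the derived category has an actual resolution by them. Here $G$ and $k$ are arbitrary.

\begin{Def}
Let $\cP(G)$ be the smallest triangulated subcategory of $\bD(kG)$ containing $k(G/H)$ for every finite subgroup $H\subseteq G$. Let $\cP(G)^\natural$ be the subcategory of direct summands of objects of $\cP(G)$.
\end{Def}

\begin{Rem}\label{rem-thick}
The subcategory $\cP(G)^\natural$ is again triangulated. Indeed, given $f\colon X\to Y$ with $X\oplus X'$ and $Y\oplus Y'$ in $\cP(G)$, the cone of $f$ is a summand of the cone of $f\oplus 0\colon X\oplus X'\to Y\oplus Y'$. By Recollection~\ref{rec-ind}, induction sends $\cP(H)^\natural$ into $\cP(G)^\natural$.
\end{Rem}

\begin{Def}
Let $m\in\mathbb{Z}$. A complex $Q$ is \emph{$m$-free} if it is a bounded complex of finite permutation modules and $Q_i$ is finitely generated free for all $i\le m$.
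\end{Def}

\begin{Lem}\label{lem-sphere}
Let $H$ be a finite group and $m\in\mathbb{Z}$. The trivial $kH$-module $k$ has an $m$-free resolution.
\end{Lem}

\begin{proof}
We may assume that $n=|H|\ge 2$. Let $S$ be the simplicial complex whose $j$-simplices are the chains $A_0\subsetneq\cdots\subsetneq A_j$ of nonempty proper subsets of $H$. It is the barycentric subdivision of the boundary of the simplex with vertex set $H$, and hence a sphere of dimension $n-2$. Orient each simplex by inclusion. The action of $H$ by left translation preserves these orientations, so the reduced cochain modules
\[
R_i=\widetilde{C}^{\,n-2-i}(S;k),\qquad 0\le i\le n-1,
\]
are finite permutation modules. In a simplex of top dimension the set $A_0$ is a singleton, so the stabilizer of the simplex is trivial. Thus $R_0$ is free.

Since $S$ is a sphere, $R$ is a resolution of $\varepsilon=\widetilde{H}^{n-2}(S;k)$, which is a copy of $k$ on which each element of $H$ acts by $\pm1$. The map $R\to\varepsilon$ is a quasi-isomorphism of bounded complexes of free $k$-modules, hence a $k$-linear homotopy equivalence. So for a positive even integer $r>m$, the complex $R^{\otimes r}$ is a resolution of $\varepsilon^{\otimes r}\cong k$ by finite permutation modules. In degrees less than $r$, every summand $R_{i_1}\otimes\cdots\otimes R_{i_r}$ has a factor $R_0$ and is therefore free.
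\end{proof}

\begin{Lem}\label{lem-lift}
Let $Q$ be $m$-free and let $Y$ be a bounded complex with $Y_i=0$ for $i\ge m$. Then the map $\Hom_{\bK(kG)}(Q,Y)\to\Hom_{\bD(kG)}(Q,Y)$ is bijective.
\end{Lem}

\begin{proof}
Let $A\subseteq Q$ be the subcomplex of terms of degree at most $m$, and put $B=Q/A$. There is a triangle $B[-1]\to A\to Q\to B$ in $\bK(kG)$. The complexes $B$ and $B[-1]$ are concentrated in degrees at least $m$, so they have no nonzero maps to $Y$ in either category. Hence $\Hom(Q,Y)\cong\Hom(A,Y)$ in both categories. The two groups $\Hom(A,Y)$ agree because $A$ is a bounded complex of projectives.
\end{proof}

\begin{Prop}\label{prop-free}
Every object of $\cP(G)$ is isomorphic in $\bD(kG)$, for every $m$, to an $m$-free complex.
\end{Prop}

\begin{proof}
The modules $k(G/H)=\ind_H^G k$ with $H$ finite have this property, by Lemma~\ref{lem-sphere} and Recollection~\ref{rec-ind}. The property is preserved by shifts, so it remains to treat the cone of a morphism $f\colon X\to Y$ between two objects that have it. Fix $m$ and replace $Y$ by an $m$-free complex. Choose $m'\ge m$ with $Y_i=0$ for $i\ge m'$, and replace $X$ by an $m'$-free complex. By Lemma~\ref{lem-lift}, $f$ is now represented by a chain map. Its mapping cone has terms $Y_i\oplus X_{i-1}$, and so is $m$-free.
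\end{proof}

\begin{Cor}\label{cor-resolve}
A $kG$-module $N$ that lies in $\cP(G)$ has a finite resolution by finite permutation modules.
\end{Cor}

\begin{proof}
Choose a $0$-free complex $Q$ isomorphic to $N$ in $\bD(kG)$, and let $Z$ be the kernel of $\partial\colon Q_0\to Q_{-1}$. The sequence $0\to Z\to Q_0\to Q_{-1}\to\cdots$ is bounded and exact, and its terms $Q_i$ are finitely generated free. It therefore splits, and $Z\oplus L$ is finitely generated free for $L=Q_{-1}\oplus Q_{-3}\oplus\cdots$. Since $Z/\partial Q_1\cong N$, the sequence
\[
\cdots\to Q_3\to Q_2\to Q_1\oplus L\xrightarrow{\partial\oplus\id}Z\oplus L\to N\to 0
\]
is the required resolution.
\end{proof}

\section{Generation by permutation modules}\label{sec-generation}

We now show that $\cP(G)^\natural$ contains all modules of type $FP_\infty$, starting with finite groups.

\begin{Prop}\label{prop-finite}
Let $k$ be regular and $H$ a finite group. Every finitely generated $kH$-module $N$ lies in $\cP(H)^\natural$.
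\end{Prop}

\begin{proof}
If $H$ acts trivially on $N$, take a finite resolution of $N$ by finitely generated projective $k$-modules and give it the trivial action. Its terms are summands of powers of $k=k(H/H)$, so $N\in\cP(H)^\natural$. This also settles the case $H=1$.

For a subgroup $L\subseteq H$, consider the $kH$-linear maps
\[
N\xrightarrow{\ \tau\ }\ind_L^H N\xrightarrow{\ \pi\ }N,\qquad
\tau(x)=\sum_{hL\in H/L}h\otimes h^{-1}x,\qquad \pi(h\otimes x)=hx.
\]
Their composite is multiplication by $[H:L]$. The indices of the Sylow subgroups have greatest common divisor $1$, so $N$ is a summand of a finite sum of modules $\ind_L^H N$ with $L$ Sylow. By Remark~\ref{rem-thick}, we may therefore assume that $H$ is a $p$-group, of order $q$ say.

Suppose first that $qN=0$. Let $I$ be the augmentation ideal of $\mathbb{Z}H$. Its image in $\mathbb{F}_pH$ is nilpotent, so some power of $I$ lies in $q\mathbb{Z}H$. The filtration $N\supseteq IN\supseteq I^2N\supseteq\cdots$ thus reaches $0$. Its quotients are finitely generated with trivial action, and hence $N\in\cP(H)^\natural$.

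For general $N$, take $L=1$, so that $\pi\tau=q$, and consider
\[
N\oplus\Ker\pi\to\ind_1^H N,\qquad (x,y)\mapsto\tau(x)+y.
\]
The kernel of this map is isomorphic to $\{x\in N\mid qx=0\}$, and $\pi$ identifies its cokernel with $N/qN$. Both are finitely generated and killed by $q$, so they lie in $\cP(H)^\natural$. So does $\ind_1^H N$, by the case of the trivial group and Remark~\ref{rem-thick}. It follows that $N\oplus\Ker\pi$, and hence $N$, lies in $\cP(H)^\natural$.
\end{proof}

\begin{Prop}\label{prop-infinite}
Under Hypothesis~\ref{hyp}, every $kG$-module $M$ of type $FP_\infty$ lies in $\cP(G)^\natural$.
\end{Prop}

\begin{proof}
The sequence in Hypothesis~\ref{hyp}(b) consists of free $k$-modules, so it splits over $k$. Hence $E=C\otimes M$ is a resolution of $M$ concentrated in degrees $0,\dots,d$. By Recollection~\ref{rec-ind}, each of its terms has the form
\[
E_i\cong\bigoplus_\alpha\ind_{H_\alpha}^G M
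\]
with all $H_\alpha$ finite. Call a submodule of $E_i$ \emph{small} if it equals $\bigoplus_\alpha\ind_{H_\alpha}^G N_\alpha$ for finitely generated $kH_\alpha$-submodules $N_\alpha\subseteq M$, almost all zero. Small submodules are finitely generated, and they lie in $\cP(G)^\natural$ by Proposition~\ref{prop-finite} and Remark~\ref{rem-thick}. Every finitely generated submodule of $E_i$ is contained in a small one, because its generators involve only finitely many indices $\alpha$ and finitely many elements of $M$.

Let $P\to M$ be a resolution by finitely generated projectives, and lift $\id_M$ to a chain map $f\colon P\to E$. Put $Y_i=0$ for $i>d$. For $i=d,d-1,\dots,0$ in turn, choose a small submodule $Y_i\subseteq E_i$ containing the finitely generated submodule $f(P_i)+\partial(Y_{i+1})$. Then $Y$ is a bounded subcomplex of $E$ with terms in $\cP(G)^\natural$, so $Y\in\cP(G)^\natural$. The quasi-isomorphism $P\to M$ factors as
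\[
P\xrightarrow{\ f\ }Y\subseteq E\to M.
\]
Thus $M$ is a retract, and so a direct summand, of $Y$ in $\bD(kG)$.
\end{proof}

\section{Finite permutation resolutions}\label{sec-resolutions}

We can now prove the main result. By Example~\ref{ex-hyp}, it contains Theorem~\ref{thmx-main}.

\begin{Thm}\label{thm-main}
Assume Hypothesis~\ref{hyp}. Let $0\to\Omega M\to F\to M\to 0$ be an exact sequence of $kG$-modules with $M$ of type $FP_\infty$ and $F$ finitely generated free. Then $M\oplus\Omega M$ has a finite resolution by finite permutation modules.
\end{Thm}

\begin{proof}
By Proposition~\ref{prop-infinite} there is an object $X$ with $M\oplus X\in\cP(G)$. The endomorphism $0\oplus\id_X$ of $M\oplus X$ has cone $M\oplus M[1]$. Shifting, we get $M\oplus M[-1]\in\cP(G)$. Adding $\id_M$ to the triangle $M[-1]\to\Omega M\to F\to M$ gives a triangle
\[
M\oplus M[-1]\to M\oplus\Omega M\to F\to M[1]\oplus M.
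\]
As $F\in\cP(G)$, the module $M\oplus\Omega M$ lies in $\cP(G)$, and Corollary~\ref{cor-resolve} applies.
\end{proof}

The same ingredients give a derived statement, which generalizes \cite[Theorems 1.3 and 1.4]{BG23}. It should be compared with the effect on compact objects of the finite localization in \cite[Theorem 8.5]{GP26}. Write $\perm(G,k)$ for the category of finite permutation modules.

\begin{Cor}
For any $G$ and $k$, the canonical functor
\[
\bK^b(\perm(G,k))/\{\text{acyclic complexes}\}\to\bD(kG)
\]
is fully faithful, with essential image $\cP(G)$. Under Hypothesis~\ref{hyp}, $\cP(G)^\natural$ is the thick subcategory generated by the modules of type $FP_\infty$.
\end{Cor}

\begin{proof}
The essential image is $\cP(G)$ by Proposition~\ref{prop-free}. Let $Q$ and $Y$ be bounded complexes of finite permutation modules, both zero in degrees at least $m$. Proposition~\ref{prop-free} and Lemma~\ref{lem-lift} provide a quasi-isomorphism $s\colon Q'\to Q$ with $Q'$ an $m$-free complex. For any $f\colon Q\to Y$ in $\bD(kG)$, the composite $fs$ is represented by a chain map, again by Lemma~\ref{lem-lift}. This proves fullness. If a chain map $g\colon Q\to Y$ vanishes in $\bD(kG)$, then $gs$ is null-homotopic, so $g$ vanishes in the quotient. Since every morphism in the quotient is a fraction, this proves faithfulness.

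Finally, assume Hypothesis~\ref{hyp}. For $H$ finite the ring $kH$ is Noetherian, so $k(G/H)=\ind_H^G k$ is of type $FP_\infty$. The last claim follows from this and Proposition~\ref{prop-infinite}.
\end{proof}

\begin{Rem}
G\'omez and Pol ask whether, over a field of positive characteristic, $M$ itself has a finite resolution by finite $\natural$-permutation modules \cite[Question 8.7]{GP26}. Theorem~\ref{thm-main} identifies a complement, but it does not answer this question.
\end{Rem}

\begin{thebibliography}{Ben97}

\bibitem[BB20]{BB20}
P.~Balmer and D.~Benson, \emph{Resolutions by permutation modules}, Arch. Math. (Basel) \textbf{115} (2020); arXiv:2003.04373.

\bibitem[BG23]{BG23}
P.~Balmer and M.~Gallauer, \emph{Finite permutation resolutions}, Duke Math. J. \textbf{172} (2023); arXiv:2009.14091.

\bibitem[Ben97]{Ben97}
D.~J. Benson, \emph{Complexity and varieties for infinite groups, I}, J. Algebra \textbf{193} (1997), 260--287.

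\bibitem[GP26]{GP26}
J.~O. G\'omez and L.~Pol, \emph{Descent and finite permutation resolutions for discrete groups}, preprint (2026), arXiv:2605.31384.

\bibitem[Kro93]{Kro93}
P.~H. Kropholler, \emph{On groups of type $(FP)_\infty$}, J. Pure Appl. Algebra \textbf{90} (1993), 55--67.

\bibitem[Rou]{Rou}
R.~Rouquier, letter to A.~Beilinson and V.~Vologodsky, as cited in \cite{BG23}; \url{https://www.math.ucla.edu/~rouquier/papers/perm.pdf}.

\bibitem[Sol66]{Sol66}
L.~Solomon, \emph{The orders of the finite Chevalley groups}, J. Algebra \textbf{3} (1966), 376--393.

\bibitem[Tre15]{Tre15}
D.~Treumann, \emph{Representations of finite groups on modules over K-theory}, with an appendix by A.~Mathew, preprint (2015), arXiv:1503.02477.

\end{thebibliography}

\end{document}
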